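\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\mS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[McKean--Vlasov equations with singular interactions]
{A short proof of existence and uniqueness for McKean--Vlasov equations
with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

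\begin{abstract}
We give a short proof of G.~Zhao's weak existence and uniqueness theorems for
\[
\mathrm dX_t=\sigma(t,X_t,\mu_{X_t})\dd W_t+b(t,X_t,\mu_{X_t})\dd t ,
\]
where $\sigma$ is non-degenerate and H\"older in space, $b$ is uniformly
locally in $L^q_tL^p_x$ with $d/p+2/q<1$, and the dependence on the law is
measured in a weighted total variation norm. Both theorems follow from one
application of It\^o's formula and one Gronwall inequality. The proof uses no
parametrix series, no parabolic regularity theory and no fixed point theorem.

\medskip\noindent
\textbf{AMS 2020 Mathematics Subject Classification:} 60H10, 35K08, 35Q84.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
Suppose that many particles in $\R^d$, driven by independent
$d_1$-dimensional Brownian motions, interact through the averages of two
kernels $\Sigma$ and $B$. A tagged particle is then expected to follow the
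McKean--Vlasov equation
\begin{equation}\label{MV}
\mathrm dX_t=\sigma(t,X_t,\mu_{X_t})\dd W_t+b(t,X_t,\mu_{X_t})\dd t,
\qquad \mu_{X_0}=\pi,\quad t\in[0,1],\tag{MV}
\end{equation}
in which $\mu_{X_t}$ denotes the law of $X_t$ and
\begin{equation}\label{conv}
\sigma(t,x,m)=\int\Sigma(t,x-y)\,m(\mathrm dy),\qquad
b(t,x,m)=\int B(t,x-y)\,m(\mathrm dy);
\end{equation}
see \cite{Szn}. If $B(t,\cdot)$ is only in $L^p$, the natural distance for the
variable $m$ is total variation.

We study \eqref{MV} for general Borel coefficients, with $m$ in the set
$\cP_\phi$ of probability measures that integrate a weight $\phi\ge1$.
Throughout, $a=\frac12\sigma\sigma^\top$ and
\begin{equation}\label{pq}
p,q\in(1,\infty),\qquad d/p+2/q<1 .
\end{equation}

\begin{definition}[weak solutions]
A weak solution of \eqref{MV} consists of a filtered probability space, a
Brownian motion $W$ for its filtration, and a continuous adapted process $X$
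with $\mu_{X_0}=\pi$ and $\mu_{X_t}\in\cP_\phi$ for all $t$, such that almost
surely $\int_0^1|b(t,X_t,\mu_{X_t})|\dd t<\infty$ and \eqref{MV} holds in
integral form.
\end{definition}

The marginals are taken in $\cP_\phi$ because the uniqueness hypotheses say
nothing about the coefficients elsewhere. No density, Krylov estimate or
uniform moment bound is assumed.

Zhao \cite{Zhao} proved two theorems about \eqref{MV}. A solution exists if the
coefficients are continuous in $m$ for the weighted total variation norm. It is
unique if $b$ is Lipschitz in $m$ for that norm and $a$ has a H\"older
continuous linear functional derivative. The proofs pass through a detailed
theory of heat kernels with singular drift, which raises two questions.
\begin{enumerate}
\item[(\textbf{Q}$_1$)] Can existence be proved as Peano's theorem is, by
extracting a limit from delayed approximations?
\item[(\textbf{Q}$_2$)] Can two weak solutions be compared directly, without
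first constructing a heat kernel and identifying it with their densities?
\end{enumerate}
The answer to both is yes. Theorems \ref{ThmE} and \ref{ThmU} below are Zhao's
two theorems at full strength, and the contribution of this note is their
proof. The model case reads as follows.

\begin{proposition}[\cite{Zhao}]\label{model}
Let $\sigma,b$ be as in \eqref{conv}, with $\Sigma\in L^\infty_tC^\alpha_x$ for
some $\alpha\in(0,1)$, $B\in L^q_tL^p_x$, and $a$ uniformly elliptic. For every
initial law, \eqref{MV} has a weak solution, and it is unique in law.
\end{proposition}

\subsection{Related literature}
For singular drifts and $\sigma$ independent of the law, well-posedness is due
to R\"ockner and Zhang \cite{RZ}. Law-dependent $\sigma$ with bounded drift was
treated by Chaudru de Raynal \cite{CdR} and by Chaudru de Raynal and Frikha
\cite{CdRF}.

Zhao's proof allows both features. It imports the $L^q(L^p)$ theory of
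\cite{XXZZ} and the heat kernel of \cite{CHXZ}. Three inductions along the
parametrix series then give bounds, H\"older regularity and H\"older stability
of that kernel. Existence comes from the Fr\'echet--Kolmogorov and
Schauder--Tychonoff theorems, and uniqueness from a separate comparison of
kernels. Later results under different hypotheses include those of Huang and
Wang \cite{HW}, who use Zvonkin's transformation, the parametrix series and two
nested fixed points, and of Huang, Ren and Wang \cite{HRW}.

The simplest argument we know for law-dependent $\sigma$ is that of Pascucci
and Rondelli \cite{PR}, a contraction in a dual H\"older distance based on
classical estimates for fundamental solutions. It needs a bounded H\"older
drift that is Lipschitz for that distance, so it covers neither of Zhao's
theorems.

Several of our ingredients are known.
\begin{itemize}
\item Testing an arbitrary solution against Levi's frozen Gaussian is the
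method of Bass and Perkins \cite{BP}; see also Menozzi \cite{Men}.
\item Jourdain and Menozzi \cite{JM} combine a Duhamel formula with a Gronwall
lemma for $L^q_tL^p_x$ drifts and additive noise. Lemma \ref{LemV}(iii) is a
form of an inequality of Q.~S.~Zhang \cite{QZ}, which is also used in
\cite{Zhao}.
\item For bounded drifts, a stability estimate like Proposition
\ref{Key}(iii) was derived from the parametrix series by Konakov, Kozhina and
Menozzi \cite{KKM}.
\item Delayed approximation goes back to Tonelli. For additive noise, related
compactness arguments appear in Hao, R\"ockner and Zhang \cite{HRZ} and in Ye
\cite{Ye}. The latter also uses the standard device of stopping the drift
integral.
\item The gain of a power of $t$ against H\"older test functions is the
mechanism behind uniqueness in \cite{CdRF,Zhao}. We express it through the
distance used in \cite{PR}.
\end{itemize}

\subsection{Main strategy}
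It\^o's formula shows that the marginals of any weak solution of a linear
equation satisfy a Volterra inequality. Lemma \ref{Gronwall} turns such an
inequality into a pointwise Gaussian bound. Its only a priori assumption is
integrability against $1+|b|$, which stopping provides. This is why no heat
kernel has to be constructed and no uniqueness theorem for singular drifts has
to be quoted. Applied to the difference of two densities, the same lemma shows
that the density is a Lipschitz function of $(a,b)$.

For existence we delay the law in the coefficients and extract a weakly
convergent subsequence. The densities are dominated and equicontinuous in
space, so the marginals converge in weighted total variation. No regularity in
time is needed. For uniqueness, the Lipschitz estimate bounds the distance
between the coefficients of two solutions by a small multiple of itself.

\subsection{Organization of the article}
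Section \ref{SecP} states the Gaussian estimates and the Gronwall lemma.
Existence is proved in Section \ref{SecE} and uniqueness in Section
\ref{SecU}. The appendix proves Lemmas \ref{LemV} and \ref{Gronwall}. We use
the following notation.
\begin{itemize}
\item $\|f\|_{C^\alpha}=\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$,
$\langle f,m\rangle=\int f\dd m$, and $A:E=\sum A_{ij}E_{ij}$. We write
$F_t=F(t,\cdot)$, and $\iint F$ for the integral over $(0,1]\times\R^d$.
\item $S_\Lambda$ is the set of symmetric matrices with spectrum in
$[\Lambda^{-1},\Lambda]$. \emph{Uniformly elliptic} means with values in some
$S_\Lambda$. The class $\mS(\Lambda,\alpha,N)$ consists of the Borel maps
$a:[0,1]\times\R^d\to S_\Lambda$ with $\sup_t\|a_t\|_{C^\alpha}\le N$. Always
$\alpha\in(0,1)$.
\item With $B_1(z)$ the unit ball about $z$,
\[
\|f\|_{\cL^p}=\sup_z\|f\one_{B_1(z)}\|_{L^p},\qquad
\|F\|_{\cL^p_q(T)}=\sup_z\|F\one_{B_1(z)}\|_{L^q(0,T;L^p)},
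\]
and $\cL^p_q=\cL^p_q(1)$. Smooth cutoffs give equivalent norms.
\item The weight $\phi:\R^d\to[1,\infty)$ is continuous and satisfies
\begin{equation}\label{G}
\phi(x+h)\le K_\phi\,\phi(x)\qquad(x\in\R^d,\ |h|\le1).\tag{G}
\end{equation}
The growth condition of \cite{Zhao} bounds Gaussian averages of $\phi$ about
$x+h$ by $C\phi(x)$. It implies \eqref{G} on letting the variance tend to $0$.
\item $\|m\|_\phi=\langle\phi,|m|\rangle$. The set $S_\phi$ consists of the
$\|\cdot\|_\phi$-continuous curves $\nu:(0,1]\to\cP_\phi$ with
$\nu_t\ll\mathrm dx$ for all $t$. For a curve $\nu$ we put
$b^\nu(t,x)=b(t,x,\nu_t)$, and likewise $\sigma^\nu$ and $a^\nu$.
\item The constants $C$ and those implicit in $\lesssim$ depend only on
$d,\Lambda,N,K_\phi$ and the exponents involved, unless stated otherwise. They
never depend on $\pi$.
\end{itemize}

\section{Some preparations}\label{SecP}

We quote only two textbook facts about the linear equation
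\begin{equation}\label{SDE}
\mathrm dX_t=\sigma(t,X_t)\dd W_t+b(t,X_t)\dd t,\qquad \mu_{X_0}=\pi .
\end{equation}
They are used for existence alone.

\begin{lemma}[{\cite[Theorem 7.2.1]{SV}, \cite[Proposition 5.4.6]{KS}}]
\label{classical}
Let $\sigma,b$ be Borel and $a\in\mS(\Lambda,\alpha,N)$.
\begin{enumerate}[\upshape(i)]
\item If $b$ is bounded, \eqref{SDE} has a weak solution for every $\pi$.
\item Let $\bP$ be a law on $C([0,1];\R^d)$ under which $X_0$ has law $\pi$,
$\int_0^1|b(t,X_t)|\dd t<\infty$ a.s., and
$f(X_t)-\int_0^t(a:\nabla^2f+b\cdot\nabla f)(s,X_s)\dd s$ is a martingale for
all $f\in C_c^\infty$. Then $\bP$ is the law of a weak solution of \eqref{SDE}.
\end{enumerate}
\end{lemma}

Let $\Gamma(A,\cdot)$ be the centred Gaussian density with covariance $2A$. Its
derivative in $A$ in the direction $E$ is $E:\nabla^2\Gamma$. For a probability
measure $\pi$ and $\rho>0$ set
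\[
g_t(z)=\Gamma(2\Lambda t\,\mathrm{Id},z)=c\,t^{-d/2}e^{-|z|^2/(8\Lambda t)},
\qquad G_t=g_{2t}*\pi,
\]
\[
I_\rho F(t,y)=\int_0^t(t-s)^{\rho-1}(g_{t-s}*F_s)(y)\dd s,\qquad 0<t\le1,
\]
where the $F_s$ are nonnegative functions or measures. Comparing exponents
gives
\begin{equation}\label{spare}
g_t(z)\lesssim e^{-|z|}g_{2t}(z)\qquad(0<t\le2).
\end{equation}
From this, $g_s*g_t=g_{s+t}$ and the Beta integral, we get
\begin{equation}\label{algebra}
I_\rho G\lesssim G,\qquad I_\rho I_{\rho'}=c_{\rho,\rho'}I_{\rho+\rho'},
\qquad I_{\rho+\rho'}F\le I_\rho F .
\end{equation}
By \eqref{G}, $\phi(x+z)\le K_\phi^{1+|z|}\phi(x)$, and therefore
\begin{equation}\label{moment}
\int\phi\,G_t\dd y\lesssim\langle\phi,\pi\rangle\qquad(0<t\le1).
\end{equation}

\begin{lemma}\label{LemGauss}
For $A,\tilde A\in S_\Lambda$, $t>0$, $\eta\in[0,1]$ and $k\in\{0,1,2,3\}$,
\begin{align*}
|z|^\eta\,|\nabla^k\Gamma(tA,z)|&\lesssim t^{(\eta-k)/2}g_t(z),\\
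|z|^\eta\,|\nabla^k\Gamma(tA,z)-\nabla^k\Gamma(t\tilde A,z)|
&\lesssim|A-\tilde A|\,t^{(\eta-k)/2}g_t(z).
\end{align*}
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Each derivative of $\Gamma$ in $(A,z)$ is $\Gamma$
times a polynomial in $z$ whose coefficients are bounded on $S_\Lambda$. Since
$\Gamma(A,z)\lesssim e^{-|z|^2/(4\Lambda)}$, its product with $|z|^\eta$ is
$\lesssim g_1(z)$. The second bound follows from the mean value inequality on
the convex set $S_\Lambda$.
\end{proof}

The singularity of the drift is handled entirely by the next lemma.

\begin{lemma}\label{LemV}
Let $\bar p,\bar q\in(1,\infty)$ and
$\frac d{2\bar p}+\frac1{\bar q}<\rho\le1$. For $V,F\ge0$, and with
$\|V\|=\|V\|_{\cL^{\bar p}_{\bar q}}$,
\[
\textup{(i)}\ \iint VG\lesssim\|V\|,\qquad
\textup{(ii)}\ \iint V\,I_\rho F\lesssim\|V\|\iint F,\qquad
\textup{(iii)}\ I_\rho(VG)\lesssim\|V\|\,G .
\]
\end{lemma}

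By \eqref{pq}, the lemma applies to $(p,q)$ with $\rho=\frac12$, and also with
some $\rho<\frac12$. This slack gives our main tool.

\begin{lemma}[Gronwall inequality]\label{Gronwall}
Let $V\ge1$ with $\|V\|_{\cL^p_q}\le K$, and let $M\ge0$. If $u\ge0$ satisfies
$\iint Vu<\infty$ and
\[
u\le K\big(MG+I_{\alpha/2}u+I_{1/2}(Vu)\big)\quad\text{a.e.},
\]
then $u\le CMG$ a.e., where $C=C(d,p,q,\alpha,\Lambda,K)$.
\end{lemma}

Finally, the only property of the linear functional derivative of a map $F$ on
$\cP_\phi$ that we use is the identity
\begin{equation}\label{flat}
F(m)-F(m')=\int_0^1\Big\langle\frac{\delta F}{\delta m}
\big(\lambda m+(1-\lambda)m'\big),\,m-m'\Big\rangle\dd\lambda .
\end{equation}

\section{Weak existence}\label{SecE}

\begin{theorem}[Existence]\label{ThmE}
Let $\omega(\delta)$ and $\ell(t,\delta)$ be nonnegative and nondecreasing in
$\delta\in[0,2]$, with
\[
\omega(0+)=0,\qquad \|\ell(\cdot,2)\|_{L^q(0,1)}<\infty,\qquad
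\lim_{\delta\downarrow0}\|\ell(\cdot,\delta)\|_{L^q(0,1)}=0 .
\]
Let $a$ be uniformly elliptic and
$\|b(\cdot,\cdot,\delta_0)\|_{\cL^p_q}<\infty$. Suppose that for all $t,x,x'$
and all $m,m'\in\cP_\phi$, with $\delta=2\wedge\|m-m'\|_\phi$,
\begin{gather*}
|\sigma(t,x,m)-\sigma(t,x',m)|\le C|x-x'|^\alpha,\qquad
|\sigma(t,x,m)-\sigma(t,x,m')|\le\omega(\delta),\\
\|b(t,\cdot,m)-b(t,\cdot,m')\|_{\cL^p}\le\ell(t,\delta).
\end{gather*}
Then \eqref{MV} has a weak solution for every $\pi\in\cP_\phi$.
\end{theorem}

The truncation at $2$ makes explicit the convention of \cite{Zhao}, where
$\ell(t,2)$ serves as the bound for all pairs $m,m'$. We prove a more general
statement, which also supplies the existence part of Theorem \ref{ThmU}.

\begin{lemma}\label{LemE}
Equation \eqref{MV} has a weak solution for every $\pi\in\cP_\phi$ if the
following hold.
\begin{enumerate}
\item[\textup{(E$_1$)}] $a(\cdot,\cdot,m)\in\mS(\Lambda,\alpha,N)$ for all
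$m\in\cP_\phi$, and $\|b^\nu\|_{\cL^p_q}\le N$ for all $\nu\in S_\phi$.
\item[\textup{(E$_2$)}] For a.e.\ $t$, whenever $\|m_n-m\|_\phi\to0$ in
$\cP_\phi$, we have $(a,b)(t,\cdot,m_n)\to(a,b)(t,\cdot,m)$ locally in Lebesgue
measure.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmE}]
Since $a$ is bounded, so is $\sigma$, and $a$ inherits both continuity
properties of $\sigma$. Moreover
$\|b^\nu\|_{\cL^p_q}\le\|b(\cdot,\cdot,\delta_0)\|_{\cL^p_q}
+\|\ell(\cdot,2)\|_{L^q}$, and $\ell(t,0+)=0$ for a.e.\ $t$ by monotonicity.
Thus (E$_1$) and (E$_2$) hold.
\end{proof}

Everything we need about the linear equation is in the next proposition. It
holds, with the same proof and constants, on any subinterval of $[0,1]$.

\begin{proposition}\label{Key}
Let $X$ be any weak solution of \eqref{SDE}, with $a\in\mS(\Lambda,\alpha,N)$
and $b$ Borel, and let $\mu_t$ be the law of $X_t$. Then $\mu_t\ll\mathrm dx$
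for a.e.\ $t$. If also $\|b\|_{\cL^p_q}\le N$, then $\mu_t$ has a density $u_t$
for every $t\in(0,1]$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item \textup{(Gaussian bound)} $u\lesssim G$.
\item \textup{(Equicontinuity)} For $t_0>0$, the functions $u_t$,
$t\in[t_0,1]$, have a common modulus of continuity that depends only on
$t_0,d,p,q,\alpha,\Lambda,N$.
\item \textup{(Stability)} Let $\tilde u$ be the density of a weak solution
with the same initial law, whose coefficients $\tilde a,\tilde b$ obey the same
bounds. For $0<t\le T\le1$,
\[
|u_t-\tilde u_t|\lesssim D(T)\,G_t,\qquad
D(T):=\sup_{s\le T}\|a_s-\tilde a_s\|_{C^\alpha}+\|b-\tilde b\|_{\cL^p_q(T)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{LemE}]
\emph{Step 1: delayed approximations.}
Fix $n$ and put $t_k=k/n$. For $\nu\in S_\phi$, Lemma \ref{classical}(i) gives
a weak solution with initial law $\pi$ and coefficients $\sigma^\nu$ and
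$b^\nu\one_{\{|b^\nu|\le n\}}$. By Proposition \ref{Key}(i) and
\eqref{moment}, its marginals at positive times are absolutely continuous and
lie in $\cP_\phi$. By (iii), those up to time $T$ depend only on
$\nu|_{(0,T]}$.

We can therefore define by recursion on $k$ a curve $\nu^n\in S_\phi$, affine
on each $[t_k,t_{k+1}]$, such that
\[
\nu^n_t=g_1\dd x\quad(t\le t_1),\qquad
\nu^n_{t_{k+1}}=\mu^n_{t_k}\quad(1\le k<n),
\]
where $\mu^n_t$ are the marginals of the solution associated with $\nu^n$. (To
compute $\mu^n_{t_k}$, continue $\nu^n|_{(0,t_k]}$ as a constant.) Let $\bP^n$
be the law of this solution, and $a^n,b^n$ its coefficients.

\emph{Step 2: tightness.}
Let $\bG$ be the probability measure $G_t(x)\dd x\dd t$, and fix
$\gamma\in(1,2\wedge p)$. By Proposition \ref{Key}(i), and by Lemma
\ref{LemV}(i) with exponents $(p/\gamma,q/\gamma)$ and $\rho=1$,
\begin{equation}\label{UI}
\bE^n\int_0^1|b^n(t,X_t)|^\gamma\dd t
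\lesssim\int|b^{\nu^n}|^\gamma\dd\bG\lesssim1 .
\end{equation}
By H\"older's inequality, the drift parts of the solutions are bounded in
probability in $C^{1-1/\gamma}([0,1])$. The martingale parts are tight because
the $a^n$ are uniformly bounded. Hence $\bP^n\to\bP$ weakly on
$C([0,1];\R^d)$ along a subsequence. The marginals $\mu_t$ of $\bP$ inherit the
bound $\mu_t\lesssim G_t\dd x$, so they lie in $\cP_\phi$.

\emph{Step 3: convergence of the coefficients.}
If $s_n\to t>0$, then $\mu^n_{s_n}\to\mu_t$ weakly. The densities of
$\mu^n_{s_n}$ are equicontinuous by Proposition \ref{Key}(ii). They are bounded
by $CG_{s_n}\le Cs_n^{-d/2}G_1$, and $\phi G_1$ is integrable. The
Arzel\`a--Ascoli theorem and dominated convergence give
$\|\mu^n_{s_n}-\mu_t\|_\phi\to0$.

For $n>2/t$, the measure $\nu^n_t$ is a convex combination of two marginals
$\mu^n_s$ with $|s-t|\le2/n$. Thus $\|\nu^n_t-\mu_t\|_\phi\to0$ for every
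$t>0$. By (E$_2$), $(a^{\nu^n},b^{\nu^n})\to(a^\mu,b^\mu)$ in $\bG$-measure. By
\eqref{UI}, this sequence is uniformly integrable and
$\bG(|b^{\nu^n}|>n)\to0$. Hence $(a^n,b^n)\to(a^\mu,b^\mu)$ in $L^1(\bG)$.

\emph{Step 4: the limit is a solution.}
Fix $f\in C_c^\infty$, times $s<t$, and a continuous function $\Psi$ of the
path up to time $s$ with $|\Psi|\le1$. For $h\in L^1(\bG)$ put
\[
J_n(h)=\bE^n\Big[\Psi\cdot\Big(f(X_t)-f(X_s)-\int_s^th(r,X_r)\dd r\Big)\Big],
\]
and define $J(h)$ in the same way from $\bP$. By the Gaussian bounds, these
functionals are uniformly Lipschitz on $L^1(\bG)$. We have $J_n(h)\to J(h)$ for
bounded continuous $h$, and hence by density for all $h\in L^1(\bG)$. Now
$h_n=a^n:\nabla^2f+b^n\cdot\nabla f$ tends to
$h=a^\mu:\nabla^2f+b^\mu\cdot\nabla f$ in $L^1(\bG)$, and $J_n(h_n)=0$. So
$J(h)=0$. Since $b^\mu\in L^1(\bG)$, Lemma \ref{classical}(ii) applies and
shows that $\bP$ is the law of a weak solution of \eqref{MV}.
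\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
Put $V=1+|b|$ and, for $s<t$,
\begin{gather*}
A_{s,t}(y)=\int_s^ta(r,y)\dd r,\qquad
Z_{s,t}(x,y)=\Gamma\big(A_{s,t}(y),x-y\big),\\
H_{s,t}(x,y)=\big(a(s,x)-a(s,y)\big):\nabla_x^2Z_{s,t}(x,y)
+b(s,x)\cdot\nabla_xZ_{s,t}(x,y).
\end{gather*}
The function $A_{s,t}/(t-s)$ takes values in $S_\Lambda$ and has $C^\alpha$
norm at most $N$. By Lemma \ref{LemGauss}, $Z_{s,t}(x,y)\lesssim g_{t-s}(x-y)$
and
\begin{equation}\label{H}
|H_{s,t}(x,y)|\lesssim
\big[(t-s)^{\alpha/2-1}+V(s,x)(t-s)^{-1/2}\big]g_{t-s}(x-y).
\end{equation}

\emph{Step 1: It\^o's formula.}
Let $\tau_n=\inf\{t:\int_0^t|b(s,X_s)|\dd s\ge n\}$, with
$\inf\emptyset=\infty$. Almost surely $\tau_n=\infty$ for large $n$. Fix
$t\in(0,1]$ and $0\le f\in C_c(\R^d)$, and set
$F_s(x)=\int Z_{s,t}(x,y)f(y)\dd y$. Then $F$ is nonnegative and bounded, and
$F_s\to f$ uniformly as $s\uparrow t$. Indeed, by Lemma \ref{LemGauss},
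replacing $A_{s,t}(y)$ by $A_{s,t}(x)$ changes $F_s(x)$ by
$O((t-s)^{\alpha/2})$. What remains is a Gaussian average of $f$ about $x$
with covariance $O(t-s)$.

Let $r<t$. Since $\Gamma$ is smooth and $s\mapsto A_{s,t}(y)$ is Lipschitz,
It\^o's formula applies to $\Gamma(A_{s,t}(y),X_s-y)$ on $[0,r]$. The drift
term is $H_{s,t}(X_s,y)$, and the stochastic integrand is bounded. Stop at
$\tau_n$, take expectations and integrate against $f(y)\dd y$:
\begin{equation}\label{Ito}
\bE F_{r\wedge\tau_n}(X_{r\wedge\tau_n})=\langle F_0,\pi\rangle
+\bE\int_0^{r\wedge\tau_n}\!\!\int H_{s,t}(X_s,y)f(y)\dd y\dd s .
\end{equation}
Let $\bar\mu_s=\bP(X_s\in\cdot\,,\ s<\tau_n)$. The left side of \eqref{Ito} is
at least $\bE[F_r(X_r);t<\tau_n]$. Letting $r\uparrow t$ and using \eqref{H},
we get
\[
\langle f,\bar\mu_t\rangle\lesssim\int fU_t\dd y,\qquad
U:=G+I_{\alpha/2}\bar\mu+I_{1/2}(V\bar\mu).
\]
By the choice of $\tau_n$, $\int_0^1\langle V_s,\bar\mu_s\rangle\dd s\le1+n$.
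Hence $\iint U<\infty$, and $\bar\mu_t\lesssim U_t\dd y$ for a.e.\ $t$. Since
$\bar\mu_t\uparrow\mu_t$ as $n\to\infty$, this proves that
$\mu_t\ll\mathrm dx$ for a.e.\ $t$.

\emph{Step 2: proof of \textup{(i)}.}
From now on $\|b\|_{\cL^p_q}\le N$. By Step 1, Lemma \ref{Gronwall} applies to
the density of $\bar\mu_t(\mathrm dy)\dd t$, and its constant does not depend
on $n$. Letting $n\to\infty$ gives $\mu_s\lesssim G_s\dd x$ for a.e.\ $s$.

Fix $\kappa>0$ smaller than both $\frac\alpha2$ and
$\frac12-\frac d{2p}-\frac1q$. By \eqref{H}, \eqref{algebra} and Lemma
\ref{LemV}(iii), for all $y$ and $0<\delta\le t\le1$,
\begin{equation}\label{tail}
\int_{t-\delta}^t\!\int|H_{s,t}(x,y)|\,\mu_s(\mathrm dx)\dd s
\lesssim\delta^\kappa\big[I_{\alpha/2-\kappa}G+I_{1/2-\kappa}(VG)\big](t,y)
\lesssim\delta^\kappa G_t(y).
\end{equation}
The case $\delta=t$ lets us send $n\to\infty$ and then $r\uparrow t$ in
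\eqref{Ito}, by dominated convergence. So for every $t>0$, $\mu_t$ has the
density
\begin{equation}\label{Duhamel}
u_t(y)=\int Z_{0,t}(x,y)\,\pi(\mathrm dx)
+\int_0^t\!\int H_{s,t}(x,y)\,\mu_s(\mathrm dx)\dd s,
\end{equation}
and $|u|\lesssim G$ everywhere.

\emph{Step 3: proof of \textup{(ii)}.}
Let $0<\delta<t_0\le t$. By \eqref{tail}, the times $s>t-\delta$ contribute at
most $C\delta^\kappa t_0^{-d/2}$ to \eqref{Duhamel}. For $s\le t-\delta$, Lemma
\ref{LemGauss} gives $\|Z_{s,t}(x,\cdot)\|_{C^\alpha}\le C_\delta$ and
$\|H_{s,t}(x,\cdot)\|_{C^\alpha}\le C_\delta V(s,x)$. As $\iint Vu\lesssim1$ by
Lemma \ref{LemV}(i),
\[
|u_t(y)-u_t(y')|\lesssim C_\delta|y-y'|^\alpha+\delta^\kappa t_0^{-d/2}.
\]
The infimum over $\delta$ is the required modulus.

\emph{Step 4: proof of \textup{(iii)}.}
Write $D=D(T)$, and let $\tilde Z,\tilde H$ be built from $\tilde a,\tilde b$.
Change one factor at a time in the definition of $H$ and apply Lemma
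\ref{LemGauss}. For $s<t\le T$ this gives
$|Z-\tilde Z|_{s,t}(x,y)\lesssim Dg_{t-s}(x-y)$ and
\[
|H-\tilde H|_{s,t}(x,y)\lesssim
\big[D(t-s)^{\alpha/2-1}+(DV+|b-\tilde b|)(s,x)\,(t-s)^{-1/2}\big]g_{t-s}(x-y).
\]
Subtract the two identities \eqref{Duhamel}, writing
$Hu-\tilde H\tilde u=H(u-\tilde u)+(H-\tilde H)\tilde u$. Since
$\tilde u\lesssim G$, the last term contributes at most $CDG$, by
\eqref{algebra} and Lemma \ref{LemV}(iii). Hence
$w=|u-\tilde u|\one_{\{t\le T\}}$ satisfies
\[
w\lesssim DG+I_{\alpha/2}w+I_{1/2}(Vw)
\]
everywhere, and $\iint Vw<\infty$. Lemma \ref{Gronwall} gives $w\lesssim DG$
a.e. Inserting this bound on the right side gives it everywhere.
\end{proof}

\section{Uniqueness in law}\label{SecU}

An example in \cite[Section 4]{Zhao} shows that uniqueness can fail when
$\sigma$ is merely Lipschitz in total variation. This explains the stronger
condition on $a$ below.

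\begin{theorem}[Uniqueness]\label{ThmU}
Let $\alpha,\beta\in(0,1)$ and $0\le\ell\in L^q(0,1)$. Suppose that for all
$t\in[0,1]$, $m,m'\in\cP_\phi$ and $\nu\in S_\phi$,
\begin{gather}
a(\cdot,\cdot,m)\in\mS(\Lambda,\alpha,N),\qquad
\Big\|\frac{\delta a}{\delta m}(t,\cdot,m)(\cdot)\Big\|_{C^\beta(\R^{2d})}\le N,
\tag{U$_\sigma$}\label{Us}\\
\|b^\nu\|_{\cL^p_q}\le N,\qquad
\|b(t,\cdot,m)-b(t,\cdot,m')\|_{\cL^p}\le\ell(t)\|m-m'\|_\phi .
\tag{U$_b$}\label{Ub}
\end{gather}
Then for every $\pi\in\cP_\phi$, \eqref{MV} has a weak solution, and all weak
solutions have the same law on $C([0,1];\R^d)$.
\end{theorem}

We measure the effect of the law on $a$ by the weaker distance
\[
d_\alpha(m,m')=\sup_{\|f\|_{C^\alpha}\le1}|\langle f,m-m'\rangle|
\le\|m-m'\|_\phi ,
\]
for which the stability estimate gains a power of $t$.

\begin{lemma}\label{LemU}
In the setting of Proposition \ref{Key}\textup{(iii)}, with $\pi\in\cP_\phi$
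and $t\le T$, the marginals of the two solutions satisfy
\[
\|\mu_t-\tilde\mu_t\|_\phi\lesssim\langle\phi,\pi\rangle D(T),\qquad
d_\alpha(\mu_t,\tilde\mu_t)\lesssim t^{\alpha/2}D(T).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{moment}. For the second, let $t>0$ and
suppose first that $\pi$ is carried by a cube with side $\sqrt t$ and centre
$x_0$. The two marginals have the same mass, so for $\|f\|_{C^\alpha}\le1$,
\[
|\langle f,\mu_t-\tilde\mu_t\rangle|
=|\langle f-f(x_0),\mu_t-\tilde\mu_t\rangle|
\lesssim D(T)\int|y-x_0|^\alpha G_t(y)\dd y\lesssim t^{\alpha/2}D(T).
\]
In general, partition $\R^d$ into such cubes $Q$. Conditioned on starting in a
cube with $\pi(Q)>0$, each process still solves its own linear equation, and
both have initial law $\pi(\cdot\,|\,Q)$. Sum the resulting bounds with weights
$\pi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmU}]
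After decreasing $\alpha$ and increasing $N$, we may assume $2\alpha\le\beta$.
If $\|k\|_{C^\beta(\R^{2d})}\le N$, then
\begin{align*}
|k(x,y)-k(x',y)-k(x,y')+k(x',y')|
&\le4N\big(|x-x'|\wedge|y-y'|\wedge1\big)^\beta\\
&\le4N|x-x'|^\alpha|y-y'|^\alpha .
\end{align*}
Thus $\|k(x,\cdot)\|_{C^\alpha}\lesssim1$ and
$\|k(x,\cdot)-k(x',\cdot)\|_{C^\alpha}\lesssim|x-x'|^\alpha$. Taking
$k=\delta a/\delta m$ in \eqref{flat}, we obtain
\begin{equation}\label{aLip}
\|a(t,\cdot,m)-a(t,\cdot,m')\|_{C^\alpha}\lesssim d_\alpha(m,m').
\end{equation}
In particular (E$_1$) and (E$_2$) hold, and Lemma \ref{LemE} gives existence.
Now let $X,\tilde X$ be weak solutions, with marginals $\mu_t,\tilde\mu_t$.

\emph{Step 1: the drifts are in $\cL^p_q$.}
We do not yet know that $\mu\in S_\phi$. However, by the first assertion of
Proposition \ref{Key}, $t\mapsto\mu_t$ is almost everywhere a measurable map
into the separable space $L^1(\phi\dd x)$. By Lusin's theorem, its restrictions
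to some increasing compact sets $K_j\subset(0,1]$ with $|K_j|\to1$ are
continuous. Extend $\mu|_{K_j}$ affinely across the gaps of $K_j$, and as a
constant beyond its extreme points. The extension lies in $S_\phi$, so
$\|b^\mu\one_{K_j}\|_{\cL^p_q}\le N$. Monotone convergence gives
$\|b^\mu\|_{\cL^p_q}\le N$, and the same holds for $\tilde\mu$.

\emph{Step 2: the marginals agree.}
Apply Lemma \ref{LemU} to the coefficients $(a^\mu,b^\mu)$ and
$(a^{\tilde\mu},b^{\tilde\mu})$, for which $D(T)\le4N$. By \eqref{aLip} and
\eqref{Ub},
\begin{align*}
D(T)&\lesssim\sup_{t\le T}d_\alpha(\mu_t,\tilde\mu_t)
+\|\ell\|_{L^q(0,T)}\sup_{t\le T}\|\mu_t-\tilde\mu_t\|_\phi\\
&\lesssim\big(T^{\alpha/2}+\langle\phi,\pi\rangle\|\ell\|_{L^q(0,T)}\big)D(T).
\end{align*}
For small $T>0$ this forces $D(T)=0$, so $\mu=\tilde\mu$ on $[0,T]$. Both
curves are weakly continuous, so there is a largest $s$ such that they agree on
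$[0,s]$. If $s<1$, the same argument started at time $s$ from
$\mu_s\in\cP_\phi$ contradicts maximality. Hence $\mu=\tilde\mu$ on $[0,1]$.

\emph{Step 3: the laws agree.}
Now $X$ and $\tilde X$ solve the same linear equation. Let
$t_1<\dots<t_{k+1}$, and suppose that $Y=(X_{t_1},\dots,X_{t_k})$ and its
analogue $\tilde Y$ have the same law. Let $E$ be a Borel set charged by this
law. Conditioned on $\{Y\in E\}$ and $\{\tilde Y\in E\}$ respectively, the two
processes solve that equation on $[t_k,1]$ with the same initial law. By
Proposition \ref{Key}(iii) with $D=0$, their conditional laws at time $t_{k+1}$
coincide. By induction, all finite-dimensional distributions agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Use Theorem \ref{ThmU} with $\phi=1$ and $\beta=\alpha$. A linear functional
derivative of $a$ is the symmetric part of $\Sigma(t,x-y)\sigma(t,x,m)^\top$,
which is bounded in $C^\alpha(\R^{2d})$. Condition \eqref{Ub} follows from
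$\|B_t*m\|_{L^p}\le\|B_t\|_{L^p}\,|m|(\R^d)$ for signed measures $m$.
\end{proof}

\begin{remark}
(a) The derivative $\delta a/\delta m$ enters only through \eqref{aLip}, which
may be assumed in its place. The restriction $p\ge2$ in the uniqueness theorem
of \cite{Zhao} is not needed either.

(b) In \cite{Zhao}, the class $\mS$ is defined with an essential supremum in
$t$. This makes no difference. Once $\alpha\le\beta$, \eqref{flat} and
\eqref{Us} show that, for a larger $N$, the exceptional times can be chosen
independently of $m$. Changing $\sigma$ at those times does not affect
\eqref{MV}.
\end{remark}

\appendix
\section{Proofs of Lemma \ref{LemV} and Lemma \ref{Gronwall}}

\begin{proof}[Proof of Lemma \ref{LemV}]
Put $\theta=d/(2\bar p)$ and $h_x(s)=\|V_s\,e^{-|\cdot-x|}\|_{L^{\bar p}}$, and
let primes denote conjugate exponents. Covering $\R^d$ by unit balls centred on
a lattice and using Minkowski's inequality gives
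\[
\sup_x\|h_x\|_{L^{\bar q}(0,1)}\lesssim\|V\| .
\]
We have $\|g_r\|_{L^{\bar p'}}=c\,r^{-\theta}$. So by \eqref{spare} and
H\"older's inequality,
\[
(g_r*V_s)(x)\lesssim r^{-\theta}h_x(s)\qquad(0<r\le2).
\]
By the assumption on $\rho$, both $r^{-\theta}$ and $r^{\rho-1-\theta}$ belong
to $L^{\bar q'}(0,1)$. Hence, uniformly in $(s,x)$,
\[
\int_0^1(g_{2t}*V_t)(x)\dd t\lesssim\|V\|,\qquad
\int_s^1(t-s)^{\rho-1}(g_{t-s}*V_t)(x)\dd t\lesssim\|V\| .
\]
Integrating the first bound against $\pi(\mathrm dx)$ gives (i). Integrating
the second against $F(s,x)\dd x\dd s$ gives (ii).

For (iii) we use the Brownian bridge identity
\[
g_{2s}(z-x)\,g_{2(t-s)}(y-z)
=g_{2t}(y-x)\,g_{2s(t-s)/t}\big(z-x-\tfrac st(y-x)\big).
\]
Bound $g_{t-s}(y-z)$ by $Ce^{-|y-z|}g_{2(t-s)}(y-z)$, apply the identity and
H\"older's inequality in $z$, and integrate against $\pi(\mathrm dx)$. This
yields
\[
\big(g_{t-s}*(V_sG_s)\big)(y)\lesssim
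G_t(y)\,h_y(s)\,\big(s(t-s)/t\big)^{-\theta}.
\]
By scaling, the function $s\mapsto(t-s)^{\rho-1}(s(t-s)/t)^{-\theta}$ has norm
$c\,t^{\rho-\theta-1/\bar q}\le c<\infty$ in $L^{\bar q'}(0,t)$. H\"older's
inequality in $s$ gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Gronwall}]
Substitute the hypothesis into its own term $I_{\alpha/2}u$ until that term
becomes a multiple of $I_{k\alpha/2}u$ with $k\alpha\ge1$. By \eqref{algebra}
and $V\ge1$, these finitely many substitutions give
\[
u\le C_1MG+C_1I_{1/2}(Vu)\quad\text{a.e.}
\]
Fix $\rho\in(\frac d{2p}+\frac1q,\frac12)$. For $\lambda,r>0$ we have
$r^{-1/2}e^{-\lambda r}\le\lambda^{\rho-1/2}r^{\rho-1}$. So
$v=e^{-\lambda t}u$ satisfies
\[
v\le C_1MG+\varepsilon I_\rho(Vv),\qquad\varepsilon=C_1\lambda^{\rho-1/2}.
\]
By Lemma \ref{LemV}(iii) and (ii), we can choose $\lambda$, depending only on
the stated parameters, such that
\[
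\varepsilon I_\rho(VG)\le\tfrac12G,\qquad
\varepsilon\iint V\,I_\rho F\le\tfrac12\iint F\quad\text{for all }F\ge0 .
\]
Let $w=(v-2C_1MG)^+$. Since $v\le w+2C_1MG$, the first inequality gives
$v\le2C_1MG+\varepsilon I_\rho(Vw)$, that is, $w\le\varepsilon I_\rho(Vw)$. The
second then gives $\iint Vw\le\frac12\iint Vw$. This integral is finite because
$w\le u$. Hence $w=0$ a.e., and $u\le2C_1e^\lambda MG$ a.e.
\end{proof}

\end{document}
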